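\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\catC}{\cat{C}}
\newcommand{\catD}{\cat{D}}
\newcommand{\FHilb}{\cat{FHilb}}
\newcommand{\QC}{\cat{Q}_{\mathbb{C}}}
\newcommand{\QR}{\cat{Q}_{\mathbb{R}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
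\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum Theory from the Absence of Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Hilbert spaces, their tensor product and the quotient by global phase from axioms on a symmetric monoidal groupoid which mention no linear structure, superpositions, states or probabilities. A `phase' of a composite $A \otimes B$ is an automorphism commuting with all those of $A$ and of $B$. Suppose that tensoring with any object is faithful, and that automorphism groups are compact connected Lie groups. We prove that all phases are trivial precisely when the groupoid embeds irreducibly in a power of the groupoid of finite-dimensional Hilbert spaces and unitaries up to global phase. Under the stronger condition of Haag duality we give a complete classification, with no Lie assumption: the only ingredients are complex quantum theory and real quantum theory in odd dimensions.
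\end{abstract}

\maketitle

\section{Introduction}

Quantum theory does not distinguish operators which differ by a global phase. Its finite-dimensional pure processes therefore form a quotient $\FHilb_\sim$ of the category $\FHilb$ of Hilbert spaces. Tull~\cite{Tul18} asked which properties of a category force it to be a quotient of this kind, and whether the category upstairs can be recovered. His answer uses \emph{phased coproducts}, which are what remains of direct sums in the quotient. From them he builds a category with true coproducts, and this construction underlies his reconstruction of quantum theory~\cite{Tul20}.

To assume phased coproducts, however, is to assume the superposition principle. Other reconstructions have an additive ingredient too. Categorical axioms for Hilbert spaces postulate direct sums~\cite{HK22,HKS22}, while operational ones begin from states lying in a real vector space~\cite{Har01,CDP11,Nak26}. One would like to know whether the linear structure can be derived from a description containing nothing additive at all.

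In this article we show that it can. We keep only the reversible processes of a theory, which form a symmetric monoidal groupoid $\catC$, and write $G(A)$ for the automorphism group of a system $A$. We ask that adding an idle system hides no process, and call $\catC$ \emph{continuous} when the groups $G(A)$ are compact and connected. By analogy with the phases of a phased coproduct, a \emph{phase} of $A \otimes B$ is an element of $G(A \otimes B)$ commuting with every local process $g \otimes h$. The groupoid $\QC$ of Hilbert spaces and unitaries up to global phase has no non-trivial phases.

Our first result is a converse (Theorem~\ref{thm:embedding}). A continuous theory whose groups are Lie groups has no non-trivial phases if and only if there is a faithful strong symmetric monoidal functor
\[
\catC \longrightarrow \prod_{i} \QC
\]
in each component of which every $G(A)$ acts irreducibly. Moreover, on sufficiently many copies of any system the group is a product of \emph{full} projective unitary and special orthogonal groups. So both the Hilbert spaces and the tensor product rule are consequences of the axioms.

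Our second result concerns \emph{Haag duality}: the unit has no non-trivial automorphisms, and a process on $A \otimes B$ commuting with all those on $A$ is a process on $B$. We classify the continuous theories with this property (Theorem~\ref{thm:classification}). Each is assembled, in an essentially unique way, from independent copies of complex quantum theory and of real quantum theory in odd dimensions, so that
\[
G(A) \simeq \prod_i \PU(d_i(A)) \times \prod_j \PO(d_j(A))
\]
for multiplicative dimension functions $d_i, d_j$. Here the groups are not assumed to be Lie, so the real numbers do not occur in the hypotheses. A further connectedness condition removes the real copies, and leads to a characterisation of $\QC$ itself. Compactness, connectedness and duality are each necessary. Indeed without a condition on phases the tensor product rule can fail even when every $G(A)$ is a projective unitary group.

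The closest earlier work is Kapustin's~\cite{Kap13}, which builds on that of Grgin and Petersen~\cite{GP76}. He also works without states, in the same kind of groupoid. But he postulates a bilinear product taking observables of $A$ and $B$ to observables of $A \otimes B$, along with a rule for its commutators, and obtains an associative algebra from these. We assume no such product. On the other hand his axioms allow superselection rules, which ours exclude.

Continuity is modelled on Hardy's axiom~\cite{Har01}. Absence of phases plays a part like that of local tomography in~\cite{TMSM12}, but it concerns groups alone, and holds in a real quantum theory which is not locally tomographic. Duality takes its name from algebraic quantum field theory~\cite{Haa96}. Its use to describe subsystems in general theories is due to Chiribella~\cite{Chi18} and Gogioso~\cite{Gog19}, among others; in Lie theory such mutual centralisers are Howe's dual pairs~\cite{How89,Gae19}. Finally, our results resemble the Doplicher--Roberts theorem~\cite{DR89} in producing a functor to Hilbert spaces, though that theorem starts from a category which is already linear.

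\subsection*{Future work}

Theories with superselection rules, including fermionic ones, do have phases. It would be interesting to find a theorem covering them, perhaps under a bound on the size of the groups of phases. We also leave open the infinite-dimensional case, where compactness must be replaced.

\subsection*{Structure of article}

Section~\ref{sec:phases} introduces theories and their phases, and Section~\ref{sec:examples} gives examples. Section~\ref{sec:types} contains the representation theory we need. In Section~\ref{sec:large} we use it to find tensor products of Hilbert spaces inside any large enough system. These are assembled into monoidal functors in Section~\ref{sec:hilbert}, and the classification is proved in Section~\ref{sec:haag}.

\section{Phases of Composite Systems} \label{sec:phases}

We will work in the following setting.

\begin{definition}
A \emph{reversible theory} is an essentially small symmetric monoidal groupoid $(\catC, \otimes, I)$ in which $g \otimes \id_B = \id$ implies $g = \id$. Its objects are called \emph{systems}, and $G(A)$ denotes the automorphism group of $A$. The theory is \emph{continuous} when each $G(A)$ comes with the structure of a compact connected Hausdorff group, such that the homomorphisms
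\[
(g,h) \mapsto g \otimes h \qquad\qquad g \mapsto f \circ g \circ f^{-1}
\]
from $G(A) \times G(B)$ to $G(A \otimes B)$, and from $G(A)$ to $G(B)$ for $f \colon A \to B$, are continuous. It is a \emph{Lie theory} when additionally each $G(A)$ is a Lie group.
\end{definition}

A functor is called continuous when it is so on automorphism groups. Note that connectedness applies to composite systems, so that in particular the swap on $A \otimes A$ can be performed continuously.

In~\cite{Tul18} a phase is an endomorphism which preserves a pair of coprojections. For us the role of the coprojections is taken by $G(A) \to G(A \otimes B) \leftarrow G(B)$.

\begin{definition}
A \emph{phase} of $A \otimes B$ is an element of $G(A \otimes B)$ commuting with $g \otimes h$ for all $g \in G(A)$ and $h \in G(B)$. A reversible theory is \emph{phase-free} when every phase is an identity. It satisfies \emph{Haag duality} when $G(I)$ is trivial and every element of $G(A \otimes B)$ commuting with all $g \otimes \id_B$ has the form $\id_A \otimes h$.
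\end{definition}

\begin{lemma} \label{lem:centre}
Haag duality implies phase-freeness. In a phase-free theory each $G(A)$ has trivial centre, and $G(I)$ is trivial.
\end{lemma}
\begin{proof}
Central elements of $G(A) \simeq G(A \otimes I)$ are phases, and $G(I)$ is commutative. This gives the second statement. Under Haag duality a central element of $G(A \otimes I)$ comes from $G(I)$, so centres are trivial. Any phase of $A \otimes B$ is then $\id_A \otimes h$ with $h$ central, and so is an identity.
\end{proof}

We use the structure theorem for compact connected groups~\cite[Theorem~9.24]{HM}. It states that any such group is the quotient of some $Z \times \prod_j S_j$ by a closed central subgroup, where $Z$ is compact, connected and abelian, and each $S_j$ is a simply connected compact Lie group with simple Lie algebra.

\begin{remark}
Suppose that in a continuous theory every phase is global, that is, of the form $s \cdot \id$ with $s \in G(I)$. Then the quotient by the global phases $G(I)$, in the sense of~\cite[Section~5]{Tul18}, is a phase-free continuous theory, and our results apply to it. Indeed let $u$ commute with local processes up to scalars. Its commutator with $g \otimes \id_B$ defines a continuous homomorphism from $G(A)$ to an abelian group. This kills the centre, which consists of scalars, and so is trivial by the structure theorem. The same holds for $B$, making $u$ a phase.
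\end{remark}

For the rest of this section let $\catC$ be continuous and phase-free. By Lemma~\ref{lem:centre} and the structure theorem,
\[
G(A) \simeq \prod_j M_j
\]
for compact connected simple Lie groups $M_j$ with trivial centre. We write $\m_j$ for their Lie algebras, set $\g(A) = \prod_j \m_j$, and refer to both the $M_j$ and the $\m_j$ as \emph{factors}. In a Lie theory there are finitely many.

Since Lie groups have no small subgroups, a continuous homomorphism from $G(A)$ to a Lie group depends on only finitely many factors. Hence continuous homomorphisms between the groups $G(A)$ induce homomorphisms between the $\g(A)$. By a \emph{representation} of $\g(A)$ we mean a finite-dimensional complex unitary one, depending on finitely many factors. Its kernel is a product of factors. The irreducible representations are outer tensor products, written $\boxtimes$, of irreducible representations of factors.

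We abbreviate $A^{\otimes n}$ to $A^n$. A \emph{decomposition} of $X$ is an isomorphism $X \simeq P \otimes Q$; it lets us restrict representations of $\g(X)$ to $\g(P) \times \g(Q)$. Two copies of $A$ in $X$ are \emph{disjoint} when they are the two displayed in some isomorphism $X \simeq A \otimes A \otimes R$.

\begin{lemma} \label{lem:exchange}
Conjugation by an element of $G(X)$ preserves every factor of $\g(X)$, and every representation up to isomorphism. Hence any representation of $\g(X)$ has isomorphic restrictions to disjoint copies of $\g(A)$.
\end{lemma}
\begin{proof}
Conjugation acts on each factor by an inner automorphism. Disjoint copies are exchanged by a swap, which is an element of $G(X)$.
\end{proof}

In particular we may identify the isomorphism classes of representations of isomorphic systems, without specifying an isomorphism.

\begin{lemma} \label{lem:rank}
Let $n \geq 1$. Each of the $n$ copies of $\g(A)$ has non-zero image in each factor of $\g(A^n)$, and these factors have rank at least $n$. A non-trivial representation of $\g(A^n)$ is non-trivial on each copy of $\g(A)$, and has dimension greater than $n$.
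\end{lemma}
\begin{proof}
We use induction, the first claim being clear for $n=1$. Let $M$ be a factor of $G(A^{n-1} \otimes A)$. Its elements are not all phases, so one of $\g(A^{n-1})$ and $\g(A)$ has non-zero image in $\m$. In the former case the kernel of $\g(A^{n-1}) \to \m$ is a product of factors omitting at least one, and so by induction does not contain the copies of $\g(A)$. Thus some copy has non-zero image in $\m$, and by Lemma~\ref{lem:exchange} all do. These images are $n$ commuting semisimple subalgebras, so $\m$ has rank at least $n$.

The kernel of a non-trivial representation, of dimension $d$ say, omits some factor $\m$. It therefore contains no copy of $\g(A)$, and $\m$ embeds in $\su(d)$, which has rank $d-1$.
\end{proof}

\section{Examples} \label{sec:examples}

We begin with the theories that will appear in our results.

\begin{example} \label{ex:quantum}
Let $\QC$ be the groupoid of non-zero finite-dimensional complex Hilbert spaces and unitaries up to global phase, under the tensor product. This is a Lie theory with $G(H) = \PU(H)$. Similarly let $\QR$ consist of real Hilbert spaces of \emph{odd} dimension and orthogonal maps up to sign. Here $G(H) = \PO(H) \simeq \SO(H)$ is again connected. Both satisfy Haag duality by Schur's lemma, since $\su(H)$ and $\so(H)$ respectively act absolutely irreducibly on $H$.
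\end{example}

\begin{example} \label{ex:products}
Let $\Lambda$ be a commutative monoid and $\mathcal{I}$ a set. For each $i \in \mathcal{I}$ choose a field $\mathbb{F}_i \in \{\mathbb{R}, \mathbb{C}\}$ and a non-trivial homomorphism $d_i$ from $\Lambda$ to the multiplicative monoid of positive integers, taking odd values if $\mathbb{F}_i = \mathbb{R}$. We define a theory $\cat{Q}(\Lambda, d)$ as follows:
\begin{itemize}
\item a system is an element $a \in \Lambda$ with a family of objects $H_i$ of $\cat{Q}_{\mathbb{F}_i}$, of dimensions $d_i(a)$;
\item there are morphisms $(a, (H_i)) \to (b, (K_i))$ only when $a=b$, and they are the families of morphisms $H_i \to K_i$.
\end{itemize}
The monoidal structure is componentwise. This theory is continuous, and satisfies Haag duality since centralisers in a product are computed componentwise.
\end{example}

\begin{example} \label{ex:spin}
Let $H$ be the spin-$j$ representation of $\su(2)$, with $j \geq 1$. Take the powers $H^n$ as systems, with $G(H) = \SO(3)$ and $G(H^n) = \PU(H^n)$ for $n \neq 1$. This subtheory of $\QC$ is phase-free but fails Haag duality.
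\end{example}

Next we meet two continuous theories which do have phases.

\begin{example}
Consider finite-dimensional Hilbert spaces and unitaries with $\oplus$ as monoidal product. The phases of $H \oplus K$ are the maps $e^{i \theta} \id_H \oplus e^{i \varphi} \id_K$. Up to an overall factor, these are exactly the phases of the phased coproduct of $H$ and $K$ in~\cite{Tul18}.
\end{example}

\begin{example}(Shuffles) \label{ex:shuffle}
For a finite set $S$, let $H(S)$ be the Hilbert space with orthonormal basis the linear orders on $S$. Take finite sets as systems. The morphisms $S \to T$, for $|S| = |T|$, are the unitaries $H(S) \to H(T)$ up to global phase. An order on $S \sqcup T$ amounts to an order on each part and a shuffle, so
\[
H(S \sqcup T) \simeq H(S) \otimes H(T) \otimes K_{|S|,|T|}
\]
where $K_{|S|,|T|}$ has the shuffles as a basis. Let the monoidal product be $\sqcup$ on systems and $f \otimes g \otimes \id$ on morphisms, with coherence maps induced by those of $\sqcup$. These are natural; for instance both bracketings of a triple product act as $f \otimes g \otimes h$ on the three orders and trivially on their interleaving.

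We obtain a Lie theory with $G(S) = \PU(|S|!)$. Any continuous strong monoidal functor to $\QC$ sends an $n$-element set to a space of dimension $d^n$, for some fixed $d$. Since $n! > d^n$ for large $n$, it is trivial on $G(S)$ for large $S$, and hence for all $S$. Other alternatives to the tensor product rule, in an operational setting, are given by Erba and Perinotti~\cite{EP24}.
\end{example}

Finally, dropping either half of continuity lets in a classical theory.

\begin{examples}
Non-empty finite sets of size other than $2$, with bijections and the cartesian product, satisfy Haag duality. This is because for $|S| \neq 2$ only the identity commutes with every permutation of $S$. Here the groups are compact but not connected.

Symplectic vector spaces, with affine symplectic isomorphisms and $\oplus$, also satisfy Haag duality. Indeed if a process on $A \oplus B$ commutes with the translations of $A$ then its linear part is $\id_A \oplus h$, and if it also commutes with $-\id_A$ then it does not translate $A$. Here the groups are connected but not compact.
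\end{examples}

\section{Representations with Few Types} \label{sec:types}

In this section all Lie algebras are compact and semisimple. We use standard highest weight theory, for which see~\cite{FH91}. The \emph{types} of a representation $U$ are the isomorphism classes of its irreducible constituents. We write $t(U)$ for their number, and call $U$ \emph{isotypic} when $t(U) = 1$. A representation is \emph{real} when it is the complexification of one on a real Hilbert space.

\begin{lemma} \label{lem:types}
Let $U, U'$ be non-zero representations of $\h$.
\begin{enumerate}[label=\arabic*., ref=\arabic*]
\item \label{it:sum} $t(U \otimes U') \geq t(U) + t(U') - 1$.
\item \label{it:irr} An isotypic tensor product of irreducible representations is irreducible.
\item \label{it:two} If $\h$ is simple and $U, U'$ are non-trivial then $t(U \otimes U') \geq 2$.
\item \label{it:three} If $\h$ is simple of rank at least $2$, and $U$ is non-trivial and self-dual, then $t(U \otimes U) \geq 3$.
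\end{enumerate}
\end{lemma}
\begin{proof}
A tensor product of irreducibles with highest weights $\lambda_i$ contains the irreducible with highest weight $\sum_i \lambda_i$ exactly once. This gives~\ref{it:irr}. It also gives~\ref{it:sum}, since subsets of a lattice of sizes $a, b \geq 1$ have at least $a+b-1$ sums.

For~\ref{it:two} we may take $U, U'$ irreducible, with non-zero highest weights $\lambda, \mu$. Subtract from the Casimir operator of $U \otimes U'$ the Casimir eigenvalues of $U$ and $U'$. The result is traceless and acts by a scalar on each isotypic component. On that of $\lambda + \mu$ the scalar is $2(\lambda, \mu)$, which is positive as $\h$ is simple. So there is another component.

For~\ref{it:three} take a highest weight vector $v \in U$ of weight $\lambda \neq 0$, and a simple root $\alpha$ with $(\lambda, \alpha) > 0$ and lowering operator $f$. Then $v \otimes v$ and $fv \otimes v - v \otimes fv$ are highest weight vectors of weights $2\lambda$ and $2\lambda - \alpha$. The latter weight is non-zero, since no simple root of $\h$ is dominant. Self-duality supplies the trivial representation as a third type.
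\end{proof}

Now let $\fl$ be $\su(V)$ or $\so(V)$, of rank at least $16$. In the second case $V$ denotes the complexification of a real Hilbert space $V_{\mathbb{R}}$. The \emph{natural modules} of $\fl$ are $V$ and $V^*$; they are isomorphic exactly in the second case. We call a simple subalgebra $\h \subseteq \fl$ of rank at least $2$ \emph{repeated} when some non-trivial irreducible representation of $\h$ occurs in $V$ at least $8$ times.

Such a subalgebra is enough to recognise the natural modules. The next result is in the spirit of Dynkin's work on irreducible subgroups~\cite{Dyn57}, but has a direct proof.

\begin{proposition} \label{prop:natural}
Let $\h \subseteq \fl$ be repeated and $U$ be a non-trivial irreducible representation of $\fl$. Suppose that $U$ is isotypic on $\h$, or that $\fl = \so(V)$ and $U$ has at most two types on $\h$. Then $U$ is a natural module.
\end{proposition}
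\begin{proof}
Set $k=2$ if $\fl = \su(V)$ and $k=4$ if $\fl = \so(V)$. Then $V$, respectively $V_{\mathbb{R}}$, contains $k$ mutually orthogonal, isomorphic, non-trivial irreducible $\h$-modules $E_1, \dots, E_k$. In the real case this is because a complex irreducible occurs at most twice in the complexification of a real one. Let $D_i = E_i$ for $i<k$, and let $D_k$ be the orthogonal complement of these. Set $\fl_i = \su(D_i)$ or $\so(D_i)$ accordingly. Then $\h$ lies in $\bigoplus_i \fl_i$ and projects injectively to each summand. As $\h$ has rank at least $2$ we have $\dim D_i \geq 3$, respectively $\dim D_i \geq 5$, and so each $\fl_i$ is simple.

Let $U_1 \boxtimes \dots \boxtimes U_k$ be a constituent of $U$ on $\bigoplus_i \fl_i$. If every $U_i$ were non-trivial, then by parts~\ref{it:sum} and~\ref{it:two} of Lemma~\ref{lem:types} it would have at least two types on $\h$ when $k=2$, and at least three when $k=4$. So some $U_i$ is trivial.

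Choose a Cartan subalgebra of $\fl$ containing one of each $\fl_i$, and write weights in the usual coordinates $\nu = \sum_a \nu_a \varepsilon_a$. We have shown that there are disjoint sets of coordinates $J_1, \dots, J_k$, each of size at least $2$, such that every weight of $U$ is constant on some $J_i$ in the unitary case, and vanishes on some $J_i$ in the orthogonal case. Recall that the weights of $U$ are closed under permuting coordinates, and that if $\nu$ is a weight with $\nu_a > \nu_b$ then so is $\nu - \varepsilon_a + \varepsilon_b$.

In the unitary case it follows that no weight has two disjoint pairs of unequal coordinates. Hence all but one of the coordinates of the highest weight agree. After dualising if necessary, the highest weight is $(m, 0, \dots, 0)$. If $m \geq 2$ then the weight $(m-1, 1, 0, \dots, 0)$ has two such pairs. So $m=1$, as required.

In the orthogonal case no weight has four non-zero coordinates. So the highest weight $\lambda$ has integer coordinates, and is a partition of some $m$ into at most three parts. If $m \geq 4$, then moving one unit at a time from a coordinate of size at least $2$ to a zero coordinate produces a weight with four non-zero coordinates. So $m \leq 3$.

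By Weyl's construction~\cite[\S 19.5]{FH91}, $U$ is the image of the Young symmetriser of $\lambda$ on the traceless tensors in $V^{\otimes m}$. Complexify the $E_i$ and consider
\[
\bigoplus_{\pi \in S_m} E_{\pi(1)} \otimes \dots \otimes E_{\pi(m)} \subseteq V^{\otimes m}.
\]
This consists of traceless tensors, since the $E_i$ are orthogonal. Under $S_m$ and $\h$ it is the regular representation of $S_m$ tensored with $E_1 \otimes \dots \otimes E_m$. Hence $U$ contains a copy of $E_1 \otimes \dots \otimes E_m$. For $m = 2, 3$ this has at least three types, by parts~\ref{it:three} and~\ref{it:sum} of Lemma~\ref{lem:types}. So again $m=1$.
\end{proof}

\section{Large Systems} \label{sec:large}

Throughout this section $\catC$ is a phase-free continuous theory.

\begin{definition}
A system $X$ is \emph{large} when $X \simeq Z^{16}$ for some system $Z$.
\end{definition}

We have not tried to optimise the exponent. Large systems are closed under $\otimes$. By Lemma~\ref{lem:rank} every factor $M$ of a large system has rank at least $16$, and so is $\PU(V)$, $\PSO(V)$ or $\PSp(V)$, with $V$ the defining complex representation. We regard $V$ and $V^*$ as representations of $\g(X)$, and call them \emph{natural modules} of $X$. Our aim is to show that they behave like the Hilbert space of a composite quantum system.

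The first step is a commutant calculation familiar from the theory of dual pairs.

\begin{lemma} \label{lem:split}
Let $X \simeq P \otimes Q$ be large, and $M$ a factor with natural module $V$. As a representation of $\g(P) \times \g(Q)$, either:
\begin{itemize}
\item $V$ is irreducible; or
\item $M = \PSO(V)$, and $V$ is the sum of two non-isomorphic irreducibles of odd dimension.
\end{itemize}
In particular $V$ has at most two types on $\g(P)$, and if it has two then both isotypic components have odd dimension.
\end{lemma}
\begin{proof}
Let $L$ be $\mathrm{SU}(V)$, $\SO(V)$ or $\mathrm{Sp}(V)$ as appropriate. An element of $L$ commuting with $\g(P) \times \g(Q)$ maps to a phase in $M$, and so is central in $L$. In the unitary case it follows that every unitary in the commutant is a scalar, so $V$ is irreducible.

In the other cases let $\mathcal{A}$ be the real $*$-algebra of operators commuting with $\g(P) \times \g(Q)$ and with the real or quaternionic structure of $V$. It is a product of matrix algebras over $\mathbb{R}$, $\mathbb{C}$ and $\mathbb{H}$, and its complexification is the whole commutant. In the symplectic case its only unitaries are $\pm 1$, so $\mathcal{A} = \mathbb{R}$. In the orthogonal case its only unitaries of determinant $1$ are among $\pm 1$. It then has at most four unitaries, and so is $\mathbb{R}$ or $\mathbb{R} \times \mathbb{R}$. In the latter case $V$ is the sum of two non-isomorphic irreducibles. The unitaries $(1,-1)$ and $(-1,1)$ must have determinant $-1$, so both dimensions are odd.
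\end{proof}

In the second case we say that $V$ \emph{splits} over the decomposition. To rule this out we first find a repeated subalgebra, by using the swap.

\begin{lemma} \label{lem:repeated}
Let $X = Z^{16}$ and let $M$ be a factor of $G(X)$. Then $M$ is $\PU(V)$ or $\PSO(V)$, and some factor $\h$ of the first copy of $\g(Z^2)$ maps isomorphically onto a repeated subalgebra of $\m$.
\end{lemma}
\begin{proof}
Write $X = Y \otimes Y$ with $Y = Z^8$. We claim that on $\g(Y) \times \g(Y)$ the module $V$ contains $c \boxtimes c$ for some non-trivial irreducible $c$.

If $V$ is irreducible then $V \simeq c \boxtimes c$ by Lemma~\ref{lem:exchange}, and $c$ is non-trivial by Lemma~\ref{lem:rank}. Any invariant bilinear form on $V$ is then a multiple of the tensor square of one on $c$, and so is symmetric. Hence $M$ is not $\PSp(V)$.

Suppose instead that $V$ splits as $V_1 \oplus V_2$, so that $M = \PSO(V)$. Write $X = W^4$ with $W = Z^4$. The swap $\sigma$ on $Y \otimes Y$ is the product of the transpositions $(1\,3)$ and $(2\,4)$ of the copies of $W$. Lift the swap on $W^2$ to the product of the simply connected covers of the factors of $G(W^2)$. Let $s_1, s_2 \in \SO(V)$ be the images of this lift under the copies of $W^2$ in positions $1,3$ and $2,4$. These copies are disjoint, so $s_1$ and $s_2$ commute and are conjugate. Also $s_1^2$ is trivial in $M$, so $s_1^2 = s_2^2 = \pm 1$. Hence $s = s_1 s_2$ lifts the component of $\sigma$ in $M$, and $s^2 = 1$.

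Now $s$ normalises the image of $\g(Y) \times \g(Y)$ and so permutes $V_1$ and $V_2$. If it exchanged them, it would have determinant $(-1)^{\dim V_1} = -1$. So it preserves both, giving $V_i \simeq c_i \boxtimes c_i$. Since $V_1 \not\simeq V_2$, one of the $c_i$ is non-trivial. This proves the claim.

By Lemma~\ref{lem:rank} we have $\dim c > 8$, and $c$ is non-trivial on some factor $\h$ of the first copy of $\g(Z^2)$. By the same lemma $\h$ has rank at least $2$. Any non-trivial type of $c$ on $\h$ occurs at least $\dim c$ times in $c \boxtimes c$.
\end{proof}

\begin{proposition} \label{prop:nosplit}
A natural module of a large system is irreducible over every decomposition.
\end{proposition}
\begin{proof}
Suppose that the natural module $V$ of a factor $M$ of $X = Z^{16}$ splits over $X \simeq P \otimes Q$. Then $M = \PSO(V)$ and $\dim V$ is even. Let $\h$ be as in Lemma~\ref{lem:repeated}.

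Since $g \mapsto g \otimes \id_X$ is injective, the large system $X \otimes X$ has a natural module $V'$ which is non-trivial on the first copy of $\m$. Choose a constituent $c \boxtimes c'$ of $V'$ on $\g(X) \times \g(X)$ which is non-trivial on that copy. Write $c = U \boxtimes U'$, where $U$ is a non-trivial irreducible representation of $\m$ and $U'$ is a representation of the other factors.

By Lemma~\ref{lem:split}, $V'$ has at most two types on $\g(Z^2)$, and so at most two on its factor $\h$. By Lemma~\ref{lem:types}.\ref{it:sum} the same holds for $U$. Hence $U \simeq V$ by Proposition~\ref{prop:natural}.

In particular $c$ has even dimension, so $V'$ does not split over $X \otimes X$. Thus $V' \simeq c \boxtimes c'$, and $c' \simeq c$ by Lemma~\ref{lem:exchange}. Now consider $\g(P)$ inside the first copy of $\g(X)$. Each isotypic component of $V'$ on it has dimension divisible by $\dim c'$, which is even. By Lemma~\ref{lem:split}, $V'$ is therefore isotypic on $\g(P)$, and by Lemma~\ref{lem:types}.\ref{it:sum} so is $V$. Likewise $V$ is isotypic on $\g(Q)$. But then the two summands of $V$ are isomorphic, a contradiction.
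\end{proof}

For any system $X$, call an irreducible representation $c$ of $\g(X)$ \emph{primary} when it is isotypic on $\g(P)$ for every decomposition $X \simeq P \otimes Q$. We then write $c|_P$ for its type, which is again primary. We have just seen that natural modules of large systems are primary. Conversely they generate all the others.

\begin{corollary} \label{cor:primary}
A primary representation $c$ of a large system is an outer tensor product of natural modules of distinct factors. It is irreducible over every decomposition.
\end{corollary}
\begin{proof}
Write $c = c_1 \boxtimes \dots \boxtimes c_r$, with $r \geq 0$, for non-trivial irreducible representations $c_j$ of distinct factors $\m_j$. Given $j$, take $\h$ for $\m_j$ as in Lemma~\ref{lem:repeated}. Then $c$ is isotypic on $\h$, and hence so is $c_j$ by Lemma~\ref{lem:types}.\ref{it:sum}. So $c_j$ is natural by Proposition~\ref{prop:natural}. Over a decomposition $P \otimes Q$ each $c_j$ is irreducible by Proposition~\ref{prop:nosplit}, while their tensor product $c$ is isotypic. Now apply Lemma~\ref{lem:types}.\ref{it:irr}.
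\end{proof}

\section{From Phase-Free Theories to Hilbert Spaces} \label{sec:hilbert}

So far each large system has been given Hilbert spaces of its own. We now choose these compatibly for all systems at once. Until Theorem~\ref{thm:embedding}, $\catC$ remains a phase-free continuous theory.

\begin{definition}
A \emph{sector} $\rho$ assigns to each isomorphism class of systems $A$ an isomorphism class of irreducible representations $\rho_A$ of $\g(A)$, such that $\rho_{A \otimes B}$ restricts to $\rho_A \boxtimes \rho_B$ for all $A, B$.
\end{definition}

In Example~\ref{ex:shuffle} the corresponding restriction has a multiplicity. In a phase-free theory this cannot happen, even for small systems.

\begin{lemma} \label{lem:multiplicity}
Suppose that irreducible representations $\rho_A$ are given such that each $\rho_{A \otimes B}$ restricts to a multiple of $\rho_A \boxtimes \rho_B$. Then $\rho$ is a sector.
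\end{lemma}
\begin{proof}
Set $d(A) = \dim \rho_A$, so that $d(A \otimes B) \geq d(A) d(B)$. Each $\rho_X$ is primary, so by Corollary~\ref{cor:primary} equality holds whenever $A \otimes B$ is large. In particular
\[
d(A^{16}) = d(A)\, d(A^{15}) \qquad\qquad d(A^{15})^{16} \leq d(A^{240}) = d(A^{16})^{15}.
\]
Hence $d(A^{16})^{16} \leq d(A)^{16} d(A^{16})^{15}$, that is, $d(A^{16}) \leq d(A)^{16}$. The reverse inequality is clear. So for all $A, B$ we have
\[
d(A \otimes B)^{16} = d(A^{16} \otimes B^{16}) = d(A)^{16} d(B)^{16}
\]
and the multiplicity is $1$.
\end{proof}

Since we have quotiented by global phases, coherence now comes for free.

\begin{lemma} \label{lem:functor}
Each sector $\rho$ defines a continuous strong symmetric monoidal functor $F \colon \catC \to \QC$ for which $G(A) \to \PU(F(A))$ has derivative $\rho_A$. It is unique up to monoidal natural isomorphism. If every $\rho_A$ is real of odd dimension then $F$ lifts to $\QR$.
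\end{lemma}
\begin{proof}
Choose a Hilbert space $F(A)$ carrying $\rho_A$ for each $A$. By Schur's lemma, isomorphic irreducible representations are related by a unitary which is unique up to global phase, and hence by a unique morphism of $\QC$.

For $f \colon A \to B$, let $F(f)$ be the morphism intertwining $\rho_A$ with $\rho_B \circ \mathrm{Ad}_f$. Uniqueness makes $F$ a functor, given on $G(A)$ by the projective representation integrating $\rho_A$. Let
\[
\mu_{A,B} \colon F(A) \otimes F(B) \to F(A \otimes B)
\]
be the intertwiner for $\g(A) \times \g(B)$. Since $\g(I) = 0$ the space $F(I)$ is one-dimensional, which provides the unit map.

The associator, unitors and swap of $\catC$ are natural, so conjugating by them respects the inclusions of local processes. Hence in each diagram for naturality, associativity, unitality or symmetry of $\mu$, both paths intertwine the same pair of irreducible representations of $\g(A)$, $\g(A) \times \g(B)$ or $\g(A) \times \g(B) \times \g(C)$. So each diagram commutes. The same argument shows that the intertwiners between two choices of $F$ form a monoidal natural isomorphism. Finally, an intertwiner between real irreducible representations is a scalar multiple of a real one, which gives the last statement.
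\end{proof}

We can now prove our first main result.

\begin{theorem} \label{thm:embedding}
For a Lie theory $\catC$ the following are equivalent:
\begin{enumerate}[label=\arabic*., ref=\arabic*]
\item \label{it:free} $\catC$ is phase-free;
\item \label{it:embeds} there is a jointly faithful family of continuous strong symmetric monoidal functors $F_i \colon \catC \to \QC$ such that each $G(A)$ acts irreducibly on each $F_i(A)$.
\end{enumerate}
In this case each $G(A^{16})$ is a product of groups $\PU(V)$ and $\PSO(V)$, and each $F_i(A^{16})$ is a tensor product of natural modules of distinct factors.
\end{theorem}
\begin{proof}
Assume~\ref{it:embeds} and let $u$ be a phase of $A \otimes B$. The connected group $G(A) \times G(B)$ acts irreducibly on $F_i(A \otimes B) \simeq F_i(A) \otimes F_i(B)$, and hence so does its Lie algebra. Since $F_i(u)$ commutes with the latter, it is trivial by Schur's lemma. So $u = \id$.

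Now assume~\ref{it:free}. Fix a system $A_0$ and a factor $\fk$ of $\g(A_0)$. It suffices to find a sector with $\rho_{A_0}$ non-trivial on $\fk$. Indeed the kernel of $G(A) \to \PU(F(A))$ is always a product of factors, so the functors given by Lemma~\ref{lem:functor} will then be jointly faithful.

For each isomorphism class of systems $A$ set
\[
\mathcal{R}(A) = \{\, c|_A \mid c \text{ is a primary representation of } \g(A^{16}) \,\}.
\]
This contains the trivial representation. It is finite by Corollary~\ref{cor:primary}, since the Lie group $G(A^{16})$ has finitely many factors. So $\prod_A \mathcal{R}(A)$ is compact. Consider the following closed conditions on a point $\rho$ of this product:
\begin{itemize}
\item $\rho_{A_0}$ is non-trivial on $\fk$;
\item for each pair $A, B$, the condition that $\rho_{A \otimes B}$ restricts to a multiple of $\rho_A \boxtimes \rho_B$.
\end{itemize}
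By compactness and Lemma~\ref{lem:multiplicity}, it is enough to satisfy any finite number of them.

Let $A_0, \dots, A_r$ represent the isomorphism classes which these mention, and set $T = (A_0 \otimes \dots \otimes A_r)^{16}$. The first copy of $G(A_0)$ embeds in $G(T)$, so some natural module $V$ of $T$ is non-trivial on $\fk$. By Proposition~\ref{prop:nosplit} it is primary. Set $\rho_{A_i} = V|_{A_i}$, choosing the remaining coordinates of $\rho$ arbitrarily. By Lemma~\ref{lem:exchange} it does not matter which of the sixteen displayed copies of $A_i$ we use. Also $\rho_{A_i}$ lies in $\mathcal{R}(A_i)$, since $V|_{A_i^{16}}$ is primary.

Suppose that $A_k \simeq A_i \otimes A_j$. The second displayed copy of $A_k$ then contains copies of $A_i$ and $A_j$ which are disjoint from their first displayed copies. By Lemma~\ref{lem:exchange} again, $\rho_{A_k}$ restricts to a multiple of $\rho_{A_i} \boxtimes \rho_{A_j}$. So our conditions hold, proving~\ref{it:embeds}.

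For the final statement, any functor as in~\ref{it:embeds} differentiates to a sector, whose values are primary. Now apply Lemma~\ref{lem:repeated} and Corollary~\ref{cor:primary}.
\end{proof}

Example~\ref{ex:spin} shows that the groups of small systems need not be full unitary or orthogonal groups. When the groups are simple, one functor is enough.

\begin{corollary}
Let $\catC$ be a phase-free Lie theory whose non-trivial groups $G(A)$ are simple. Then there is a faithful strong symmetric monoidal functor $F \colon \catC \to \QC$ mapping $G(X)$ onto $\PU(F(X))$ or $\PSO(F(X))$ for every large $X$.
\end{corollary}
\begin{proof}
If all the groups are trivial, take $F$ constant. Otherwise take some $F = F_i$ which is non-trivial on some $G(A)$. For each $B$ it is then non-trivial, and so injective, on $G(A \otimes B)$. Hence it is injective on $G(B)$. The rest follows from the final statement of Theorem~\ref{thm:embedding}.
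\end{proof}

We can also phrase the theorem as an answer to the question of~\cite{Tul18} with which we began.

\begin{corollary}
Every phase-free Lie theory is the quotient by global phases of a symmetric monoidal groupoid $\catD$ whose morphisms are families of unitaries, with the usual composition and tensor product.
\end{corollary}
\begin{proof}
Let an object of $\catD$ be a system $A$ with morphisms $F_i(A) \to H_i$ in $\QC$ for all $i$. Let the morphisms be those families of unitaries $H_i \to K_i$ whose classes are induced by a morphism of $\catC$, which is unique by joint faithfulness. The structure maps of the $F_i$ make $\catD$ symmetric monoidal, with scalars $\prod_i \mathrm{U}(1)$. The functor $\catD \to \catC$ is full and surjective on objects, and identifies exactly those morphisms which differ by a scalar.
\end{proof}

\section{Haag Duality} \label{sec:haag}

We now let $\catC$ be a continuous theory satisfying Haag duality, not assumed to be Lie. It is phase-free by Lemma~\ref{lem:centre}. We call a natural module of a large system \emph{unitary} or \emph{orthogonal} according to whether its factor is $\PU(V)$ or $\PSO(V)$, and refer to this as its \emph{kind}. Duality ensures that factors neither merge nor divide as a system grows.

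\begin{lemma} \label{lem:grow}
Let $X$ and $Y$ be large. For each natural module $V'$ of $X \otimes Y$, the representation $V'|_X$ is either trivial or a natural module of the same kind. Each natural module of $X$ arises in this way from exactly one $V'$.
\end{lemma}
\begin{proof}
Let $M'$ be a factor of $G(X \otimes Y)$, with natural module $V' \simeq c \boxtimes e$. If $V'$ is unitary, the centraliser of $\g(Y)$ in $\m'$ is $\su(c)$. If $V'$ is orthogonal then $c$ is self-dual. By Corollary~\ref{cor:primary} it is then a product of orthogonal natural modules, and so is real. Hence $e$ is real too, and the centraliser is $\so(c)$. By Lemma~\ref{lem:rank} either $\dim c = 1$ or $\dim c > 16$, so in both cases the centraliser is zero or simple.

By Haag duality $G(X)$ is the centraliser of $G(Y)$, which is the product of its centralisers in the factors $M'$. So the non-zero algebras $\su(c)$ and $\so(c)$ above are precisely the factors of $\g(X)$. This matches the factors of $X$ bijectively with those $M'$ for which $c$ is non-trivial, with $c$ a natural module of the same kind as $V'$. In the unitary case $V'$ and its dual restrict to the two distinct natural modules $c$ and $c^*$.
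\end{proof}

Let us call a sector $\rho$ \emph{elementary} when $\rho_X$ is trivial or a natural module for every large $X$, and is not always trivial.

\begin{lemma} \label{lem:elementary}
Each natural module $V$ of a large system $X$ equals $\rho_X$ for exactly one elementary sector $\rho$. All of the non-trivial $\rho_Y$, for $Y$ large, have the same kind as $V$.
\end{lemma}
\begin{proof}
For each system $A$, let $V_A$ be the unique natural module of $X \otimes A^{16}$ with $V_A|_X = V$, given by Lemma~\ref{lem:grow}. Set $\rho_A = V_A|_A$. Given $A$ and $B$, let $V'$ be the natural module of
\[
X \otimes A^{16} \otimes B^{16} \otimes (A \otimes B)^{16}
\]
with $V'|_X = V$. By Lemma~\ref{lem:grow} its type on $X \otimes A^{16}$ is natural, and so is $V_A$. The same holds for $B$ and for $A \otimes B$. So $\rho_A$, $\rho_B$ and $\rho_{A \otimes B}$ are the types of $V'$ on the displayed copies of these systems. By Lemma~\ref{lem:exchange}, $\rho_{A \otimes B}$ restricts to a multiple of $\rho_A \boxtimes \rho_B$, and so $\rho$ is a sector by Lemma~\ref{lem:multiplicity}.

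Lemma~\ref{lem:exchange} also gives $\rho_X = V$. For large $Y$, the module $V_Y$ has the same kind as $V$, and Lemma~\ref{lem:grow} shows that $\rho_Y$ is trivial or natural of this kind. Finally, any elementary sector with value $V$ at $X$ must have value $V_A$ at $X \otimes A^{16}$, and hence value $\rho_A$ at $A$.
\end{proof}

Recall the theories $\cat{Q}(\Lambda, d)$ of Example~\ref{ex:products}.

\begin{theorem} \label{thm:classification}
A continuous theory satisfies Haag duality if and only if it is equivalent, by a continuous symmetric monoidal equivalence, to some $\cat{Q}(\Lambda, d)$.

The monoid $\Lambda$ and the family $(\mathbb{F}_i, d_i)$ are unique up to isomorphism and reindexing. The component functors $F_i$ to $\cat{Q}_{\mathbb{F}_i}$ are unique up to complex conjugation and monoidal natural isomorphism.
\end{theorem}
\begin{proof}
We have seen that $\cat{Q}(\Lambda, d)$ satisfies Haag duality. Conversely let $\catC$ do so. Elementary sectors are closed under taking duals. Choose one from each set $\{\rho, \rho^*\}$, index these by $\mathcal{I}$, and let $F_i$ be their functors from Lemma~\ref{lem:functor}. Set $\mathbb{F}_i = \mathbb{C}$ for those of unitary kind, and $\mathbb{F}_i = \mathbb{R}$ for those of orthogonal kind. The latter are self-dual, by the uniqueness in Lemma~\ref{lem:elementary}.

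By that lemma, the factors of a large system $X$ correspond bijectively to the $i$ with $\dim F_i(X) > 1$. So the $F_i$ induce an isomorphism
\[
G(X) \simeq \prod_{i \in \mathcal{I}} G_i(X)
\]
where $G_i(X)$ is $\PU(F_i(X))$ or $\PSO(F_i(X))$ according to $\mathbb{F}_i$.

Now let $A$ be any system. By Haag duality $G(A)$ is the centraliser of $G(A^{15})$ in $G(A^{16})$. Thus $G(A) \simeq \prod_i C_i$, where $C_i$ is the centraliser in $G_i(A^{16})$ of a connected group acting irreducibly on the second tensor factor of
\[
F_i(A^{16}) \simeq F_i(A) \otimes F_i(A^{15}).
\]
Since $G(A)$ is connected, so is each $C_i$. If $\mathbb{F}_i = \mathbb{C}$ then $C_i = \PU(F_i(A))$ by Schur's lemma.

Let $\mathbb{F}_i = \mathbb{R}$, and suppose first that $F_i(A)$ is a real representation, of dimension $n$. Then $F_i(A^{15})$ is real of dimension $n^{15}$. The group $C_i$ consists of the classes of the maps $g \otimes \id$ of determinant $1$, with $g \in \mathrm{O}(n)$. If $n$ were even, every $g$ would qualify and $C_i \simeq \PO(n)$ would be disconnected. So $n$ is odd and $C_i \simeq \SO(n) \simeq \PO(n)$.

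In general $F_i(A)$ is self-dual, so $F_i(A \otimes A)$ is real, and by what we have just shown has odd dimension. Hence $F_i(A)$ is a self-dual irreducible representation of odd dimension, and so is real after all. In particular $F_i$ lifts to $\QR$.

We conclude that for every $A$ the $F_i$ give a bijection from $G(A)$ to the product of the automorphism groups of the $F_i(A)$ in $\cat{Q}_{\mathbb{F}_i}$. Being a continuous map of compact Hausdorff groups, it is a homeomorphism. Let $\Lambda$ be the monoid of isomorphism classes $[A]$ of systems, and set $d_i([A]) = \dim F_i(A)$. Then $A \mapsto ([A], (F_i(A)))$ is a strong symmetric monoidal functor to $\cat{Q}(\Lambda, d)$. It is bijective on isomorphism classes and on automorphism groups, and so is an equivalence.

For uniqueness, note that in any $\cat{Q}(\Lambda, d)$ the monoid $\Lambda$ is that of isomorphism classes. Its component functors define elementary sectors. On each large system these and their duals account for all natural modules, with distinct components belonging to distinct factors. So by Lemma~\ref{lem:elementary} the components correspond bijectively to the sets $\{\rho, \rho^*\}$ of elementary sectors. By Lemma~\ref{lem:functor} each functor is determined by its sector, and dualising a sector conjugates its functor.
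\end{proof}

The real components can be detected from within the groupoid. Write $E(A)$ for the group of elements of $G(A \otimes A)$ which commute with $g \otimes g$ for all $g \in G(A)$.

\begin{corollary} \label{cor:complex}
In Theorem~\ref{thm:classification}, every $\mathbb{F}_i$ is $\mathbb{C}$ precisely when every $E(A)$ is connected.
\end{corollary}
\begin{proof}
The group $E(A)$ is the product of the corresponding groups for the spaces $H = F_i(A)$, and those with $\dim H = 1$ contribute nothing. If $H$ is complex then $H \otimes H$ is the sum of the non-isomorphic irreducibles $\mathrm{Sym}^2 H$ and $\bigwedge^2 H$, giving the group $\mathrm{U}(1)^2/\mathrm{U}(1)$. If $H$ is real of odd dimension then $H \otimes H$ is the sum of three non-isomorphic absolutely irreducible summands. This gives $\{\pm 1\}^3/\{\pm 1\}$, which is disconnected.
\end{proof}

In the complex case, then, $E(H)$ is exactly the group of phases of the phased biproduct of $\mathrm{Sym}^2 H$ and $\bigwedge^2 H$. The relative phases of a superposition were present in the groupoid all along.

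\begin{corollary}
Up to equivalence, $\QC$ and $\QR$ are the only continuous theories satisfying Haag duality in which every non-trivial $G(A)$ is simple and there is exactly one isomorphism class of systems of each rank $0, 1, 2, \dots$ of $G(A)$. Of these, $\QC$ is the one in which every $E(A)$ is connected.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:classification}. If distinct indices $i, j$ were non-trivial on $A$ and $B$ respectively, then $G(A \otimes B)$ would not be simple. So there is a single index. The rank of $G(A)$ is $d([A]) - 1$ in the complex case and $(d([A]) - 1)/2$ in the real case. Hence $d$ identifies $\Lambda$ with the positive integers or with the odd positive integers. Both resulting theories have the stated properties, and the last claim is Corollary~\ref{cor:complex}.
\end{proof}

Since the functor to Hilbert spaces is unique up to conjugation, such a groupoid determines its rays and transition probabilities, and the category $\FHilb_\sim$ in which it sits. The phased biproducts of that category, from which~\cite{Tul18} recovers $\FHilb$, are thus obtained from compactness, connectedness and duality.

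\begin{thebibliography}{TMSM12}

\bibitem[CDP11]{CDP11} G.~Chiribella, G.~M. D'Ariano and P.~Perinotti. Informational derivation of quantum theory. \emph{Phys. Rev. A} 84:012311, 2011.

\bibitem[Chi18]{Chi18} G.~Chiribella. Agents, subsystems, and the conservation of information. \emph{Entropy} 20:358, 2018.

\bibitem[DR89]{DR89} S.~Doplicher and J.~E. Roberts. A new duality theory for compact groups. \emph{Invent. Math.} 98:157--218, 1989.

\bibitem[Dyn57]{Dyn57} E.~B. Dynkin. Maximal subgroups of the classical groups. \emph{Amer. Math. Soc. Transl. (2)} 6:245--378, 1957.

\bibitem[EP24]{EP24} M.~Erba and P.~Perinotti. The composition rule for quantum systems is not the only possible one. arXiv:2411.15964, 2024.

\bibitem[FH91]{FH91} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem[Gae19]{Gae19} M.~Gaetz. Dual pairs in complex classical groups and Lie algebras. arXiv:1910.07592, 2019.

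\bibitem[Gog19]{Gog19} S.~Gogioso. A process-theoretic Church of the Larger Hilbert Space. arXiv:1905.13117, 2019.

\bibitem[GP76]{GP76} E.~Grgin and A.~Petersen. Algebraic implications of composability of physical systems. \emph{Comm. Math. Phys.} 50:177--188, 1976.

\bibitem[Haa96]{Haa96} R.~Haag. \emph{Local Quantum Physics}. Springer, second edition, 1996.

\bibitem[Har01]{Har01} L.~Hardy. Quantum theory from five reasonable axioms. arXiv:quant-ph/0101012, 2001.

\bibitem[HK22]{HK22} C.~Heunen and A.~Kornell. Axioms for the category of Hilbert spaces. \emph{Proc. Natl. Acad. Sci. USA} 119:e2117024119, 2022.

\bibitem[HKS22]{HKS22} C.~Heunen, A.~Kornell and N.~van der Schaaf. Axioms for the category of Hilbert spaces and linear contractions. arXiv:2211.02688, 2022.

\bibitem[HM13]{HM} K.~H. Hofmann and S.~A. Morris. \emph{The Structure of Compact Groups}. De Gruyter, third edition, 2013.

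\bibitem[How89]{How89} R.~Howe. Remarks on classical invariant theory. \emph{Trans. Amer. Math. Soc.} 313:539--570, 1989.

\bibitem[Kap13]{Kap13} A.~Kapustin. Is there life beyond quantum mechanics? arXiv:1303.6917, 2013.

\bibitem[Nak26]{Nak26} K.~Nakahira. Two operational principles single out quantum theory. arXiv:2605.23217, 2026.

\bibitem[TMSM12]{TMSM12} G.~de la Torre, Ll.~Masanes, A.~J. Short and M.~P. M\"uller. Deriving quantum theory from its local structure and reversibility. \emph{Phys. Rev. Lett.} 109:090403, 2012.

\bibitem[Tul18]{Tul18} S.~Tull. Quotient categories and phases. arXiv:1801.09532, 2018.

\bibitem[Tul20]{Tul20} S.~Tull. A categorical reconstruction of quantum theory. \emph{Log. Methods Comput. Sci.} 16(1):4, 2020.

\end{thebibliography}

\end{document}
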